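\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ass}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cF}{\mathcal F}
\newcommand{\bb}{\mathbf b}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Linear parabolic PDEs on moving hypersurfaces\\ that change topology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove well-posedness of a surface heat equation, a bulk equation and a coupled bulk-surface system on hypersurfaces and domains that may merge, split, appear or disappear. The evolution is given, in any dimension, by a $C^2$ level set function with nondegenerate critical points, and no flow map is assumed. Solutions are found in spaces weighted by a power of the distance to the critical points. For the surface heat equation we determine exactly the exponents for which the energy estimate holds, in terms of the lowest eigenvalue of a drift Laplacian on a quadric. For curves and surfaces, the unweighted theory survives every transition except the disappearance of a component. In higher dimensions it can also fail at a pinching neck.
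\end{abstract}

\section{Introduction}
Diffusion on a moving hypersurface $\Gamma(t)\subset\R^{n+1}$ is a basic ingredient in models of surfactants and cell membranes. Well-posedness of the surface heat equation was shown by Dziuk and Elliott \cite{DE}, by Vierling \cite{Vie} and by Olshanskii, Reusken and Xu \cite{ORX}. Alphonse, Elliott and Stinner \cite{AES} obtained it, together with results for bulk and coupled bulk-surface problems, from their theory of evolving Hilbert spaces \cite{AESabs}, which was extended to Banach spaces in \cite{ACDE}. In all of these works the moving geometry is the image of a fixed one under a flow of diffeomorphisms. Drops that collide and cells that divide are therefore excluded.

Such events are routinely computed. For instance, surfactant diffusion on two colliding droplets is simulated in \cite{GOR}, and a finite element method for a bulk problem with a topological change is analysed in \cite{ORfem}. The closest work to ours is the recent paper \cite{OR} of Olshanskii and Reusken. They prove well-posedness of the bulk heat equation with Dirichlet conditions in two and three dimensions, for a smooth level set function with a nondegenerate critical point. They exclude the creation or vanishing of a hole in two dimensions and of a void in three. We know of no corresponding result for an equation posed on the hypersurface itself. There the rate of change of the area element, which is assumed bounded in \cite{AES}, can grow like the inverse square of the distance to the critical point. It is then as strong as the diffusion, and can have either sign.

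In this paper we remove the flow hypothesis from the existence and uniqueness results for the first three problems of \cite{AES}. We allow every nondegenerate transition in every dimension. Just before a transition, the rescaled hypersurface approaches a quadric $\{Q=-1\}$. Let $\mu$ be the bottom of the spectrum of $-\Delta_\Gamma-\frac12y\cdot\nabla_\Gamma$ on this quadric, and let $\rho$ be the parabolic distance to the critical point. Our main result, Theorem \ref{thm:main}, is that the surface heat equation is well posed, with a uniform energy estimate for $\rho^\gamma u$, if and only if
\[
\frac n2-2\mu<\gamma<\frac n2 .
\]
The upper bound is dropped when a component disappears, and the range is never empty. The unweighted energy estimate thus holds exactly when $\mu>n/4$. We show that $\mu>k/2$ when $Q$ has $k\ge1$ positive eigenvalues, and that this bound is optimal for $k\le n$. Hence for $n\le2$ the unweighted theory holds through every merger, pinch-off and birth of a component, with conservation of mass. If $\mu<n/4$ we find the rate at which the $L^2$ norm blows up.

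We also extend the time regularity result of \cite{AES} for the surface equation, solve the bulk Dirichlet problem in all cases, including those left out in \cite{OR}, and solve the coupled system. Sharpness and time regularity are proved only for the surface equation, and the dynamic boundary problem of \cite{AES} is not considered.

The main step is the construction of an explicit multiplier, comparable to $\rho^\gamma$, for which the energy identity is coercive on both sides of the critical time. Several tools are classical. Weighted spaces at points where a space-time boundary is tangent to a time slice go back to Kondrat'ev \cite{Kon}. Similarity variables with Gaussian weights are familiar from \cite{GK,EK}, and our lower bounds use the logarithm of the solution in the manner of Nash \cite{Nash}. The treatment of the weak time derivative is modelled on \cite{AESabs,ORX}.

\paragraph{Outline}
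The geometry and the three problems are described in \S\ref{sec:form}. In \S\ref{sec:frame} we set up weighted spaces and reduce well-posedness to the existence of a suitable multiplier. The multiplier is constructed in \S\ref{sec:weights}, where we also estimate $\mu$. The main results are stated and proved in \S\ref{sec:wp}.

\paragraph{Notation and conventions}
Throughout, $n\ge1$ and $0<T<\infty$. The symbols $\nabla$, $\Delta$ and $D^2$ refer to the space variables. If $M$ is a hypersurface or an open set, $\nabla_M$ is the tangential or the full gradient, and $y^\top$ is the projection of $y$ onto the tangent space of $M$. Positive constants $c$ and $C$ are independent of time and may change from line to line, and $A\approx B$ means $cB\le A\le CB$. Measures are omitted from integrals. For a family of spaces $X(t)$, the space $L^p_X$ consists of the measurable functions $u$ with $\|u(\cdot)\|_{X(\cdot)}\in L^p(0,T)$.

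\section{Formulation of the equations}\label{sec:form}
\subsection{Evolving hypersurfaces with critical points}\label{sec:geom}
Given a function $\phi$ on $\R^{n+1}\times[0,T]$, put
\[
\Omega(t)=\{\phi(\cdot,t)<0\},\qquad \Gamma(t)=\{\phi(\cdot,t)=0\},\qquad \cS=\{\phi=0\}.
\]
A point of $\cS$ at which $\nabla\phi=0$ is called \emph{critical}. The following assumption is in force throughout.

\begin{ass}\label{ass:geom}
The function $\phi$ is of class $C^2$ and $\{\phi\le0\}$ is compact. At every critical point $(x,t)$ we have $0<t<T$, $\phi_t\ne0$ and $\det D^2\phi\neq0$.
\end{ass}

Critical points are then isolated, so they form a finite set $P$, whose elements we write as $p_j=(x_j,t_j)$. Times other than the $t_j$ are called \emph{regular}. On $\cS\setminus P$ the normal, the mean curvature, the normal speed and the normal time derivative are
\[
\nu=\frac{\nabla\phi}{|\nabla\phi|},\qquad H=\nabla_\Gamma\cdot\nu,\qquad w=-\frac{\phi_t}{|\nabla\phi|},\qquad \partial^\circ u=u_t+w\,\nu\cdot\nabla u .
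\]

\begin{remark}
Assumption \ref{ass:geom} says that time is a Morse function on $\cS$, which is the generic situation. If $\Gamma(t)=\Phi_t(\Gamma(0))$ for the flow $\Phi_t$ of a $C^2$ velocity field, as in \cite{AES}, then it holds with $P=\emptyset$. One takes $\phi(\cdot,t)=\phi_0\circ\Phi_t^{-1}$, where $\phi_0$ is a $C^2$ defining function of $\Gamma(0)$.
\end{remark}

\paragraph{Rescaling at a critical point}
When working near $p_j$ we translate it to the origin. There $\cS$ is a graph $t=g(x)$ with $g\in C^2$, and
\[
g_\eps(y):=\eps^{-2}g(\eps y)\ \longrightarrow\ Q(y):=-\frac{y\cdot D^2\phi(p_j)y}{2\phi_t(p_j)}\qquad\text{in }C^2_{\rm loc}\text{ as }\eps\to0 .
\]
For $\sigma=\pm1$ define
\[
\Gamma_j^\sigma=\{Q=\sigma\},\qquad \Omega_j^\sigma=\{\phi_t(p_j)(Q-\sigma)>0\}.
\]
Let $t\to0$ with sign $\sigma$, and put $\eps=|t|^{1/2}$. On any fixed ball, $\eps^{-1}\Gamma(t)=\{g_\eps=\sigma\}$ for small $t$, and $\sigma$ is a regular value of $Q$. So on that ball $\eps^{-1}\Gamma(t)$ and $\eps^{-1}\Omega(t)$ are the images of $\Gamma_j^\sigma$ and $\Omega_j^\sigma$ under diffeomorphisms that tend to the identity in $C^1$. Moreover, since $w\nu=\nabla g/|\nabla g|^2$ and $y\cdot\nabla Q=2\sigma$ on $\Gamma_j^\sigma$,
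\begin{equation}\label{eq:conv}
(\nu,\ \eps H,\ \eps w)\ \longrightarrow\ \big(\nu,\ H,\ \tfrac\sigma2\,y\cdot\nu\big)
\end{equation}
uniformly on the ball, where the quantities on the right are those of $\Gamma_j^\sigma$.

Let $k_j$ be the number of positive eigenvalues of $Q$. A component of $\Gamma(t)$ shrinks to a point if $k_j=0$, and one is born if $k_j=n+1$. For $n=2$, a neck pinches off if $k_j=1$, and two sheets touch and fuse if $k_j=2$.

\paragraph{Weights}
For a vector of real exponents $\gamma=(\gamma_j)$ put
\[
\rho_j=\big(|x-x_j|^4+|t-t_j|^2\big)^{1/4},\qquad \rho=\prod_j\rho_j,\qquad \rho^\gamma=\prod_j\rho_j^{\gamma_j}.
\]
A scalar exponent stands for the vector with equal entries, and $\rho=1$ if $P=\emptyset$. On $\{\phi\le0\}$ we have $|\nabla\phi|\le C\rho$. On $\cS$ near a critical point we have $|t|\le C|x|^2$ and $\nabla\phi=-\phi_t\nabla g$, so that $\rho\approx|x|\approx|\nabla\phi|$. Therefore
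\begin{equation}\label{eq:geom}
|\nabla\phi|\approx\rho\quad\text{and}\quad |w|+|H|\le C\rho^{-1}\qquad\text{on }\cS\setminus P .
\end{equation}

\begin{definition}[Admissible exponents]\label{def:adm}
For a hypersurface or open set $N\subset\R^{n+1}$ let
\[
\mu(N)=\inf\Big\{\int_N|\nabla_Nh|^2e^{|y|^2/4}\ \Big|\ h\in C^1_c(\R^{n+1}),\ \int_Nh^2e^{|y|^2/4}=1\Big\},
\]
with $\mu(\emptyset)=\infty$. Let $M$ be $\Gamma$ or $\Omega$, and let $d$ be its dimension, $n$ or $n+1$. We call $\gamma$ \emph{admissible} for $M$ if, for every $j$,
\[
\gamma_j>\frac d2-2\mu(M_j^-),\qquad\text{and}\qquad \gamma_j<\frac d2\quad\text{whenever }M_j^+\ne\emptyset .
\]
\end{definition}

\subsection{The equations}
Let $\bb_\Gamma$ be a bounded measurable tangential field on $\Gamma(t)$, and let $\bb_\Omega$ be a bounded measurable field on $\Omega(t)$. Each problem is supplemented with initial values at $t=0$.

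\paragraph{Surface heat equation}
We seek $u$ such that
\begin{equation}\label{eq:surface}
\partial^\circ u+wHu-\Delta_\Gamma u+\nabla_\Gamma\cdot(u\bb_\Gamma)=f\qquad\text{on }\Gamma(t).
\end{equation}
In terms of the material derivative along $\mathbf w=w\nu+\bb_\Gamma$, the left-hand side is $\dot u+u\nabla_\Gamma\cdot\mathbf w-\Delta_\Gamma u$.

\paragraph{A bulk equation}
The second problem is
\begin{equation}\label{eq:bulk}
u_t-\Delta u+\nabla\cdot(u\bb_\Omega)=f\quad\text{in }\Omega(t),\qquad u=0\quad\text{on }\Gamma(t).
\end{equation}

\paragraph{A coupled bulk-surface system}
For constants $\alpha,\beta>0$, the third problem is
\begin{equation}\label{eq:coupled}
\begin{aligned}
u_t-\Delta u+\nabla\cdot(u\bb_\Omega)&=f_\Omega&&\text{in }\Omega(t),\\
\partial^\circ v+wHv-\Delta_\Gamma v+\nabla_\Gamma\cdot(v\bb_\Gamma)+\beta v-\alpha u&=f_\Gamma&&\text{on }\Gamma(t),\\
\nabla u\cdot\nu+(w-\bb_\Omega\cdot\nu)u&=\beta v-\alpha u&&\text{on }\Gamma(t).
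\end{aligned}
\end{equation}
The last line prescribes the flux relative to the moving boundary. The system in \cite{AES} is the case in which $P=\emptyset$ and $\bb_\Omega=w\nu+\bb_\Gamma$ on $\Gamma(t)$.

\section{Weighted framework}\label{sec:frame}
\subsection{Evolving spaces}
We treat three cases together: the surface, the bulk with a natural boundary condition, and the bulk with a Dirichlet condition.
\[
\begin{array}{c|cccc}
 &M(t)&\partial&X(t)&\lambda(t;u,v)\\ \hline
\text{(S)}&\Gamma(t)&\partial^\circ&H^1(\Gamma(t))&\int_{\Gamma(t)}wHuv\\
\text{(N)}&\Omega(t)&\partial_t&H^1(\Omega(t))&\int_{\Gamma(t)}wuv\\
\text{(D)}&\Omega(t)&\partial_t&H^1_0(\Omega(t))&0
\end{array}
\]
In case (D) we use $M_j^\pm=\R^{n+1}$ in Definition \ref{def:adm}. Let $\cD$ consist of the restrictions of $C^1$ functions on $\R^{n+1}\times[0,T]$ that vanish near $P$ and, in case (D), near $\cS$. For $u,v\in\cD$ the classical transport formula is
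\begin{equation}\label{eq:classical}
\frac d{dt}\int_{M(t)}uv=\int_{M(t)}(v\,\partial u+u\,\partial v)+\lambda(t;u,v).
\end{equation}
It is local, so it also holds at critical times.

Suppressing $t$ from the notation, we write
\[
|u|_\gamma^2=\int_{M(t)}\rho^{2\gamma}u^2,\qquad \|u\|_\gamma^2=\int_{M(t)}\rho^{2\gamma}\big(|\nabla_Mu|^2+\rho^{-2}u^2\big).
\]
Let $\cV_\gamma$ be the Hilbert space of measurable $u$ with $u(t)\in X(t)$ for almost every $t$ and $\int_0^T\|u\|_\gamma^2<\infty$. Put $\cF_\gamma=(\cV_{-\gamma})^*$. By the Riesz theorem, each $f\in\cF_\gamma$ has the form
\begin{equation}\label{eq:riesz}
\langle f,\psi\rangle=\int_0^T\!\!\int_{M(t)}(f_0\psi+\mathbf f\cdot\nabla_M\psi),\qquad \rho^{\gamma+1}f_0,\ \rho^\gamma|\mathbf f|\in L^2_{L^2}.
\end{equation}
This defines $\langle f(t),\psi(t)\rangle$ for almost every $t$. Since $\rho$ is bounded, $\cV_0$ embeds in $L^2_X$, so functionals on $L^2_X$ restrict to elements of $\cF_0$.

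\begin{lemma}\label{lem:trace}
For regular $t$ and $u\in H^1(\Omega(t))$,
\begin{equation}\label{eq:trace}
\int_{\Gamma(t)}\rho^{-1}u^2\le C\int_{\Omega(t)}\big(\rho^{-1}|u||\nabla u|+\rho^{-2}u^2\big).
\end{equation}
In all three cases $|\lambda(t;u,v)|\le C\|u\|_\gamma\|v\|_{-\gamma}$ and
\begin{equation}\label{eq:lambda}
|\lambda(t;u,u)|\le\int_{M(t)}\big(|\nabla_Mu|^2+C\rho^{-2}u^2\big).
\end{equation}
\end{lemma}
\begin{proof}
To get \eqref{eq:trace}, apply the divergence theorem to $u^2\rho^{-2}\nabla\phi$. Use $|\nabla\phi|\le C\rho$ and $|\nabla\rho|\le C$ in $\Omega(t)$, and \eqref{eq:geom} on $\Gamma(t)$. The bounds on $\lambda$ follow from \eqref{eq:geom} and, in case (N), from \eqref{eq:trace} applied to $\rho^\gamma u$, $\rho^{-\gamma}v$ and $u$.
\end{proof}

\subsection{Weak time derivatives}
\begin{definition}
For $u\in\cV_\gamma$, we say that $\partial u\in\cF_\gamma$ if there is an element $\partial u$ of $\cF_\gamma$ with
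\[
\langle\partial u,\psi\rangle=-\int_0^T\Big(\int_{M(t)}u\,\partial\psi+\lambda(t;u,\psi)\Big)
\]
for all $\psi\in\cD$ vanishing near $t=0$ and $t=T$. We give $\cW_\gamma=\{u\in\cV_\gamma\mid\partial u\in\cF_\gamma\}$ the graph norm.
\end{definition}

The derivative is unique, because such $\psi$ are dense in $\cV_{-\gamma}$ by the next theorem and a cut-off in time. On an interval $I$ with regular endpoints we define $\cV_\gamma(I)$, $\cF_\gamma(I)$ and $\cW_\gamma(I)$ in the same way. If $I$ contains no critical time, these spaces do not depend on $\gamma$ as sets.

A function $m$ that is $C^1$ away from $P$ is a \emph{multiplier of order} $\theta$ if
\[
|m|+\rho|\nabla m|+\rho^2|m_t|\le C\rho^\theta\qquad\text{on }\{\phi\le0\}\setminus P.
\]
An example is $\rho^\theta$. By \eqref{eq:geom} we then have $|\partial m|\le C\rho^{\theta-2}$. It follows from the definitions that multiplication by $m$ maps $\cV_\gamma$, $\cF_\gamma$ and $\cW_\gamma$ boundedly into the corresponding spaces with exponent $\gamma-\theta$, and that $\partial(mu)=m\,\partial u+u\,\partial m$.

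\begin{theorem}[Transport theorem]\label{thm:transport}
The set $\cD$ is dense in $\cV_\gamma$ and in $\cW_\gamma$. Each $u\in\cW_\gamma$ has a value $u(t)$ at every $t\in[0,T]$, and $\sup_t|u(t)|_\gamma\le C\|u\|_{\cW_\gamma}$. If $u\in\cW_\gamma$ and $v\in\cW_{-\gamma}$, then $t\mapsto\int_{M(t)}uv$ is absolutely continuous and
\[
\frac d{dt}\int_{M(t)}uv=\langle\partial u(t),v(t)\rangle+\langle\partial v(t),u(t)\rangle+\lambda(t;u,v).
\]
\end{theorem}
\begin{proof}
Let $\chi$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. The functions $\chi_\eps=\chi(\rho/\eps)$ are multipliers of order $0$, uniformly in $\eps$, and equal $1$ where $\rho\ge2\eps$. By dominated convergence, $\chi_\eps u\to u$ in $\cV_\gamma$ and $\rho^{\gamma+1}u\,\partial\chi_\eps\to0$ in $L^2_{L^2}$. Likewise, by \eqref{eq:riesz}, $\chi_\eps f\to f$ in $\cF_\gamma$ for every $f\in\cF_\gamma$. So it suffices to approximate functions that vanish near $P$.

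By a partition of unity, we may assume that $u$ is supported in a small neighbourhood that either misses $\cS$, or in which $\Gamma(t)$ is, after a rotation, a graph $x_{n+1}=\Psi(x',t)$ with $\Psi\in C^2$. In the latter case use the coordinates $x'$ on $\Gamma(t)$ and $(x',x_{n+1}-\Psi)$ on $\Omega(t)$. The area or volume element $J$ is positive and $C^1$, and $\partial$ becomes $\partial_t$ plus a spatial derivative with bounded coefficients.

In these coordinates $u\in\cV_\gamma$ means $u\in L^2(0,T;Y)$, where $Y$ is $H^1$ or $H^1_0$ of a fixed space or half-space. Further, $\partial u\in\cF_\gamma$ means $(Ju)'\in L^2(0,T;Y^*)$, or equivalently $u'\in L^2(0,T;Y^*)$. The corresponding norms are equivalent. Smooth functions are dense in these classical spaces \cite[\S25]{Wlo}, and multiplying the approximants by a fixed cut-off gives elements of $\cD$.

For $u\in\cD$, formula \eqref{eq:classical} with $v=\rho^{2\gamma}u$ gives $|u(t)|_\gamma^2\le|u(t')|_\gamma^2+C\|u\|_{\cW_\gamma}^2$. Averaging over $t'$ bounds $\sup_t|u(t)|_\gamma$. The remaining assertions follow from the integrated form of \eqref{eq:classical} by density.
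\end{proof}

\subsection{Well-posedness}
Let $\ell(t;\cdot,\cdot)$ be a bilinear form on $X(t)$, measurable in $t$, such that for every $\delta>0$
\begin{equation}\label{eq:lower}
|\ell(t;u,\psi)|\le\big(\delta\|u\|_\gamma+C_\delta|u|_\gamma\big)\|\psi\|_{-\gamma}.
\end{equation}
The advection term $-\int_{M(t)}u\,\bb\cdot\nabla_M\psi$ with bounded $\bb$ satisfies this for every $\gamma$. Define the bounded operator $L\colon\cW_\gamma\to\cF_\gamma$ by
\[
\langle Lu,\psi\rangle=\langle\partial u,\psi\rangle+\int_0^T\Big(\lambda(t;u,\psi)+\int_{M(t)}\nabla_Mu\cdot\nabla_M\psi+\ell(t;u,\psi)\Big).
\]
By Theorem \ref{thm:transport}, a function $u\in\cV_\gamma$ lies in $\cW_\gamma$ and satisfies $Lu=f$, $u(0)=u_0$ if and only if
\begin{equation}\label{eq:weak}
\int_0^T\Big(\int_{M(t)}(-u\,\partial\psi+\nabla_Mu\cdot\nabla_M\psi)+\ell(t;u,\psi)\Big)=\langle f,\psi\rangle+\int_{M(0)}u_0\psi(0)
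\end{equation}
for all $\psi\in\cD$ with $\psi(T)=0$.

\begin{ass}\label{ass:weight}
There is a multiplier $a$ of order $\gamma$ with $a\ge c\rho^\gamma$ such that, with $W=-\partial\log a-|\nabla_M\log a|^2$,
\[
E(t;v):=\int_{M(t)}\big(|\nabla_Mv|^2+Wv^2\big)+\frac12\lambda(t;v,v)\ \ge\ c\|v\|_0^2-C|v|_0^2
\]
for all regular $t$ and all $v\in X(t)$.
\end{ass}

\begin{theorem}\label{thm:abstract}
Under Assumption \ref{ass:weight}, for each $f\in\cF_\gamma$ and $u_0\in L^2(M(0))$ there is a unique $u\in\cW_\gamma$ with $Lu=f$ and $u(0)=u_0$. It satisfies $\|u\|_{\cW_\gamma}\le C(|u_0|_\gamma+\|f\|_{\cF_\gamma})$. Moreover, for every interval $I=[t',t'']$ with regular endpoints and every $u\in\cW_\gamma(I)$,
\begin{equation}\label{eq:stab}
\sup_{t\in I}|u(t)|_\gamma+\|u\|_{\cV_\gamma(I)}\le C\big(|u(t')|_\gamma+\|Lu\|_{\cF_\gamma(I)}\big),
\end{equation}
with $C$ independent of $I$. The same holds for a pair of unknowns coupled through $\ell$, each with its own case, exponent and multiplier.
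\end{theorem}
\begin{proof}
Apply Theorem \ref{thm:transport} with $v=a^2u$, and use the identity $\nabla_Mu\cdot\nabla_M(a^2u)=|\nabla_M(au)|^2-|\nabla_Ma|^2u^2$. This gives, for almost every $t$,
\begin{equation}\label{eq:energy}
\langle Lu(t),a^2u(t)\rangle=\frac12\frac d{dt}|au|_0^2+E(t;au)+\ell(t;u,a^2u).
\end{equation}
By Assumption \ref{ass:weight} and \eqref{eq:lower}, the last two terms add up to at least $c\|u\|_\gamma^2-C_0|au|_0^2$. Young's and Gronwall's inequalities give \eqref{eq:stab}, and hence uniqueness. The bound on $\partial u$ then follows from the equation.

For existence we use Lions' lemma \cite[Ch.~III, Thm.~1.1]{Lio}. It concerns a Hilbert space $F$, a subspace $\Phi$ with a stronger inner product norm, and a bilinear form $\mathcal B$ on $F\times\Phi$ that is continuous in its first argument and satisfies $\mathcal B(\xi,\xi)\ge c\|\xi\|_\Phi^2$. It states that every bounded functional on $\Phi$ equals $\mathcal B(u,\cdot)$ for some $u\in F$.

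Take $F=\cV_\gamma$ and $\Phi=\{\xi\in\cD\mid\xi(T)=0\}$, with $\|\xi\|_\Phi^2=\|\xi\|_{\cV_\gamma}^2+|\xi(0)|_\gamma^2$. Let $\mathcal B(u,\xi)$ be the left-hand side of \eqref{eq:weak} with $\psi=e^{-2C_0t}a^2\xi$. By \eqref{eq:classical} and \eqref{eq:energy},
\[
\mathcal B(\xi,\xi)=\langle L\xi,\psi\rangle+|a\xi(0)|_0^2\ge\frac12|a\xi(0)|_0^2+c\int_0^Te^{-2C_0t}\|\xi\|_\gamma^2 .
\]
The right-hand side of \eqref{eq:weak} is bounded on $\Phi$, and $\xi\mapsto\psi$ is a bijection of $\Phi$. So \eqref{eq:weak} has a solution. For a pair of unknowns, add the two identities \eqref{eq:energy}.
\end{proof}

\section{Multipliers for evolving hypersurfaces}\label{sec:weights}
\subsection{Construction of the multiplier}
\begin{theorem}\label{thm:weight}
In each of the cases (S), (N) and (D), Assumption \ref{ass:weight} holds for every admissible $\gamma$.
\end{theorem}
\begin{proof}
In Steps 1--4 we work near one critical point, placed at the origin. We write $\gamma$ and $M^\sigma$ for $\gamma_j$ and $M_j^\sigma$, and put
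\[
\sigma=\operatorname{sign}t,\qquad y=x/|t|^{1/2},\qquad s=|y|^2.
\]
Two large constants $S$ and $K$ will be fixed in Step 4.

\emph{Step 1: definition of $a$.} Let $s_\sigma=2\sigma\gamma+\sqrt{4\gamma^2+8K}$, which is the positive root of $K/s^2+\sigma\gamma/(2s)=1/8$. Define
\[
a=\begin{cases}c_\sigma|t|^{\gamma/2}e^{\sigma s/8}&\text{if }s\le s_\sigma,\\ |x|^\gamma e^{-Kt/|x|^2}&\text{if }s\ge s_\sigma\text{ or }t=0,\end{cases}
\]
where $c_\sigma>0$ makes $a$ continuous. For $t\ne0$ we have $\log a=\frac\gamma2\log|t|+\sigma\Theta_\sigma(s)$, and $\kappa:=\Theta_\sigma'$ is given by
\[
\kappa=\frac18\quad\text{for }s\le s_\sigma,\qquad \kappa=\frac K{s^2}+\frac{\sigma\gamma}{2s}\le\frac18\quad\text{for }s\ge s_\sigma .
\]
So $a$ is positive and $C^1$ away from the origin. It is homogeneous of degree $\gamma$ under $(x,t)\mapsto(\eps x,\eps^2t)$. Hence, near the origin, it is a multiplier of order $\gamma$ with $a\approx\rho^\gamma$.

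Put $\eta=w\,x\cdot\nu$ in case (S) and $\eta=0$ otherwise. By \eqref{eq:geom}, $\eta$ is bounded. Since $|t|\,\partial s=-\sigma s+2\eta$ and $|t||\nabla_Ms|^2=4|y^\top|^2$,
\begin{equation}\label{eq:W}
|t|W=-\frac{\sigma\gamma}2+\kappa s-2\sigma\kappa\eta-4\kappa^2|y^\top|^2 .
\end{equation}

\emph{Step 2: the outer region.} The constants $C_1,C_2,C_3$ below are independent of $S$ and $K$. For $s\le s_\sigma$, \eqref{eq:W} gives $|t|W\ge s/16-C_1$. For $s\ge s_\sigma$ we use $|y^\top|^2\le s$, $\kappa s=K/s+\sigma\gamma/2$ and $1-4\kappa\ge\frac12$ to get
\[
|t|W\ge\frac Ks(1-4\kappa)-C_1|\kappa|\ge\frac Ks\Big(\frac12-\frac{C_1}s-\frac{C_1|\gamma|}{2K}\Big).
\]
As $s_\sigma\to\infty$ when $K\to\infty$, this is at least $K/(4s)$ for large $K$. Thus, for large $S$ and $K$,
\[
|x|^2W\ge\min\{S(S/16-C_1),\,K/4\}\qquad\text{where }s\ge S.
\]
By \eqref{eq:lambda}, every $v$ supported near the origin and in $\{s\ge S\}$ satisfies
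\begin{equation}\label{eq:outer}
E(t;v)\ge\Big(\min\{S(S/16-C_1),\,K/4\}-C_2\Big)\int_{M(t)}\frac{v^2}{|x|^2}.
\end{equation}

\emph{Step 3: the inner region.} Assume $s_\pm>4S$, and let $v$ be supported in $\{s\le4S\}$, where $\kappa=1/8$. Rescale by $\eps=|t|^{1/2}$ and pull $v$ back to $M^\sigma$ by the diffeomorphisms of \S\ref{sec:geom}. In case (D), simply extend the rescaled $v$ by zero. If $M^\sigma$ is empty there is nothing to prove for small $|t|$. Otherwise, by \eqref{eq:conv} and \eqref{eq:W}, $\eps^{2-d}E(t;v)$ differs by $o(1)\|v\|_{H^1(M^\sigma)}^2$, as $t\to0$, from
\[
E_\sigma(v)=\int_{M^\sigma}\Big(|\nabla_Mv|^2+\Big(\frac{|y^\top|^2}{16}-\frac{\sigma\gamma}2\Big)v^2\Big)+\frac\sigma4\Lambda(v).
\]
Here $\Lambda(v)$ is $\int_{\Gamma_j^\sigma}H\,y\cdot\nu\,v^2$ in case (S), $\int_{\Gamma_j^\sigma}y\cdot\nu\,v^2$ in case (N), and $0$ in case (D). In case (S) we used $\eta\to\frac\sigma2(y\cdot\nu)^2$ and $s-(y\cdot\nu)^2=|y^\top|^2$. In case (N) the error in the boundary term is controlled by the trace inequality on a bounded part of $\Omega_j^\sigma$.

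In each case the divergence theorem gives $\Lambda(v)=\int_{M^\sigma}(y^\top\cdot\nabla_M(v^2)+d\,v^2)$. Therefore
\[
E_\sigma(v)=\int_{M^\sigma}\Big|\nabla_Mv+\frac\sigma4y^\top v\Big|^2+\sigma\Big(\frac d4-\frac\gamma2\Big)\int_{M^\sigma}v^2 .
\]
For $\sigma=1$ we discard the first integral. For $\sigma=-1$ we substitute $v=e^{|y|^2/8}h$, which shows that it is at least $\mu(M^-)\int v^2$. Admissibility says exactly that the resulting constants, $\frac d4-\frac\gamma2$ and $\mu(M^-)-\frac d4+\frac\gamma2$, are positive for nonempty $M^\sigma$. So $E_\sigma(v)\ge\mu_*\int v^2$, with $\mu_*>0$ independent of $S$ and $K$.

Since $|y|^2$ is bounded on the support of $v$, it follows that $E_\sigma(v)\ge c_S\|v\|_{H^1}^2$, and the error term can be absorbed. Thus, for $|t|$ small in terms of $S$,
\begin{equation}\label{eq:inner}
E(t;v)\ge\frac{\mu_*}{2|t|}\int_{M(t)}v^2 .
\end{equation}

\emph{Step 4: joining the two regions.} Choose smooth functions $\xi_1,\xi_2$ of $s/S$ with $\xi_1^2+\xi_2^2=1$, $\xi_2=0$ for $s\le S$ and $\xi_1=0$ for $s\ge4S$. Expanding the gradients gives the IMS localisation formula \cite[Thm.~3.2]{CFKS},
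\[
E(t;v)=E(t;\xi_1v)+E(t;\xi_2v)-\int_{M(t)}\big(|\nabla_M\xi_1|^2+|\nabla_M\xi_2|^2\big)v^2 .
\]
The factor in the last integral is at most $C_3/|x|^2$, and vanishes unless $|x|^2\ge S|t|$. So the integrand is at most
\[
\frac{C_3}{S|t|}(\xi_1v)^2+\frac{C_3}{|x|^2}(\xi_2v)^2.
\]
Fix $S\ge4C_3/\mu_*$, and then $K$, so large that $s_\pm>4S$ and the constant in \eqref{eq:outer} exceeds $C_3+1$. For $v$ supported near the origin and small $|t|$, \eqref{eq:outer} and \eqref{eq:inner} give
\[
E(t;v)\ge\int_{M(t)}\Big(\frac{\mu_*}{4|t|}(\xi_1v)^2+\frac{(\xi_2v)^2}{|x|^2}\Big)\ge c\int_{M(t)}\rho^{-2}v^2 .
\]
On the other hand, \eqref{eq:lambda} and $|W|\le C\rho^{-2}$ give
\begin{equation}\label{eq:crude}
E(t;v)\ge\int_{M(t)}\Big(\frac12|\nabla_Mv|^2-C\rho^{-2}v^2\Big).
\end{equation}
A convex combination of the last two inequalities yields $E(t;v)\ge c\|v\|_0^2$.

\emph{Step 5: conclusion.} Let $a$ be any positive $C^1$ function off $P$ that agrees near each $p_j$ with the function just constructed. Apply the localisation formula once more, with a fixed smooth space-time partition that separates small neighbourhoods of the $p_j$ from the rest. The error is at most $C|v|_0^2$. Step 4 applies to the pieces near $P$. For the remaining piece $\rho\ge c$, and \eqref{eq:crude} suffices.
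\end{proof}

\subsection{The range of admissible exponents}
\begin{lemma}\label{lem:mu}
Let $Q$ be a nondegenerate quadratic form on $\R^{n+1}$ with $k$ positive eigenvalues.
\begin{enumerate}
\item[(i)] Both $\mu(\R^{n+1})$ and $\mu(\{Q<-1\})$ are at least $(n+1)/2$.
\item[(ii)] If $1\le k\le n$, then $\mu(\{Q=-1\})>k/2$ and $\mu(\{Q>-1\})>k/2$.
\item[(iii)] For each $0\le k\le n$, the infimum of $\mu(\{Q=-1\})$ over all such $Q$ is $k/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $J$ and $\vartheta$ be positive $C^1$ functions on $[r_0,\infty)$, where $r_0\ge0$, and put $\Pi=Jr^{q-1}e^{r^2/4}$ for an integer $q\ge1$. Let $h\in C^1_c([r_0,\infty))$. Expand $\int(h'+\vartheta rh)^2\Pi\ge0$ and integrate by parts. The boundary term has a favourable sign, and we obtain
\begin{equation}\label{eq:radial}
\int_{r_0}^\infty(h')^2\Pi\ge\int_{r_0}^\infty\Big(q\vartheta+r\vartheta'+\vartheta\big(\tfrac12-\vartheta\big)r^2+\vartheta\frac{rJ'}J\Big)h^2\Pi .
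\end{equation}

(i) A ray from the origin meets either set in a half-line or not at all. Use \eqref{eq:radial} on each ray with $q=n+1$, $J=1$ and $\vartheta=\frac12$.

(ii) Choose orthonormal coordinates $y=(y',z)\in\R^l\times\R^k$, with $l=n+1-k\ge1$, such that $Q=Q_2(z)-Q_1(y')$ with $Q_1$ and $Q_2$ positive definite. Both sets are parametrised by
\[
y=(\varrho\,\omega,z),\qquad \varrho=\sqrt{1+Q_2(z)},
\]
where $Q_1(\omega)=1$ for the hypersurface and $Q_1(\omega)<1$ for the open set. The measure is $J\,d\omega\,dz$, with $J=\varrho^l$ for the open set. For the hypersurface, take $d\omega$ to be the surface measure of the ellipsoid divided by $|\nabla Q_1|$. The coarea formula then gives
\[
J=\varrho^{l-2}|\nabla Q|=\varrho^{l-1}\big(|\nabla Q_1(\omega)|^2+\varrho^{-2}|\nabla Q_2(z)|^2\big)^{1/2}.
\]
In both cases $z\cdot\nabla_zJ>0$ for $z\ne0$.

Fix $\omega$ and a unit vector $e\in\R^k$, and consider the curve given by
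\[
z=\big(1+|\omega|^2Q_2(e)\big)^{-1/2}\,r\,e,\qquad r\ge0 .
\]
Along it $|y|^2=|\omega|^2+r^2$. Since $|e\cdot\nabla_z\varrho|^2\le Q_2(e)$, we also have $|\partial_ry|\le1$, so the gradient of $h$ has length at least $|\partial_rh|$. The weighted measure in the definition of $\mu$ is $Jr^{k-1}e^{r^2/4}\,dr$ times a measure in $(\omega,e)$. It therefore suffices to bound the bracket in \eqref{eq:radial}, with $q=k$ and $r_0=0$, from below by a constant larger than $k/2$, uniformly in $(\omega,e)$.

Take $\vartheta=\frac12+\delta\xi$ with $0<\delta\le\frac14$, where $\xi$ is smooth, $|\xi|\le1$, $\xi=1$ on $[0,\frac12]$ and $\xi=-1$ on $[\sqrt{8k},\infty)$. On these two intervals the bracket is at least $k/2+\delta/2$, because $J'\ge0$. Between them $rJ'/J\ge c$ by compactness, so the bracket is at least $k/2-C\delta+c/4$. A small $\delta$ gives the claim.

(iii) If $k=0$ the quadric is compact, and constants show that $\mu=0$. For $k\ge1$, replace $Q_2$ by $\delta Q_2$ and test with $h=h(z)$. As $\delta\to0$, we have $\varrho\to1$ and $J\to|\nabla Q_1(\omega)|$ locally uniformly. Hence
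\[
\limsup_{\delta\to0}\mu\le\int_{\R^k}|\nabla h|^2e^{|z|^2/4}\Big/\int_{\R^k}h^2e^{|z|^2/4}.
\]
For cut-offs of $e^{-|z|^2/4}$ this quotient tends to $k/2$.
\end{proof}

\begin{corollary}\label{cor:adm}
In each of the three cases there are admissible exponents with every $\gamma_j$ arbitrarily close to $d/2$. Furthermore, the conditions at $p_j$ are met
\begin{itemize}
\item in case (S), by $\gamma_j=0$ if $k_j\ge n/2$, and by $\gamma_j=-1$ if $k_j\ge n/2+1$;
\item in case (N), by $\gamma_j=0$ if $k_j\ge(n+1)/2$ or $\phi_t(p_j)<0$;
\item in case (D), whenever $|\gamma_j|<(n+1)/2$.
\end{itemize}
\end{corollary}
\begin{proof}
The set $\Omega_j^-$ is $\{Q>-1\}$ if $\phi_t(p_j)>0$ and $\{Q<-1\}$ otherwise. If $k_j=n+1$, then $\{Q=-1\}$ is empty and $\{Q>-1\}=\R^{n+1}$. Lemma \ref{lem:mu} now gives the listed statements. It also shows that $\mu(M_j^-)>0$ whenever $M_j^+\ne\emptyset$, so that $\gamma_j$ may be taken slightly below $d/2$. If $M_j^+=\emptyset$, any $\gamma_j>d/2$ will do.
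\end{proof}

\section{Weak formulation and well-posedness}\label{sec:wp}
\subsection{The surface heat equation \eqref{eq:surface}}
We use case (S), with $\ell(t;u,\psi)=-\int_{\Gamma(t)}u\,\bb_\Gamma\cdot\nabla_\Gamma\psi$. A weak solution is a function satisfying \eqref{eq:weak}.

\begin{theorem}[Well-posedness and its sharpness]\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(i)] Let $\gamma$ be admissible for $\Gamma$. For every $f\in\cF_\gamma$ and $u_0\in L^2(\Gamma(0))$, equation \eqref{eq:surface} has a unique weak solution $u\in\cW_\gamma$. It satisfies $\|u\|_{\cW_\gamma}\le C(|u_0|_\gamma+\|f\|_{\cF_\gamma})$, and the estimate \eqref{eq:stab} holds uniformly in $I$.
\item[(ii)] Let $\bb_\Gamma=0$ and suppose that $\gamma$ is not admissible for $\Gamma$. Then there is no constant $C$ for which \eqref{eq:stab} holds on all intervals $I$ free of critical times.
\end{enumerate}
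\end{theorem}

Part (ii) rests on the following lower bound.

\begin{lemma}\label{lem:growth}
Let $\bb_\Gamma=0$, place $p_j$ at the origin, and let $\sigma=\pm1$ be such that $\Gamma_j^\sigma\ne\emptyset$. Put $\mu_-=\mu(\Gamma_j^-)$ and $\mu_+=0$. For every $\gamma$ and $\delta>0$ there are $R,t_*,c>0$ with the following property. Suppose that $t'<t''$ and $\sigma t',\sigma t''\in(0,t_*)$, that $u\ge0$ solves $Lu=0$ on $[t',t'']$, and that $u(t')\ge1$ on $\Gamma(t')\cap\{|x|\le R|t'|^{1/2}\}$. Then
\[
|u(t'')|_\gamma^2\ge c\,|t'|^{\gamma_j+n/2}\exp\Big(\big(\sigma(\gamma_j-\tfrac n2)-2\mu_\sigma-2\delta\big)\big|\log(t''/t')\big|\Big).
\]
\end{lemma}
\begin{proof}
Let $G=e^{-\sigma|y|^2/4}$. Choose $h\in C_c^1(\Gamma_j^\sigma)$ with $\int h^2G=1$ and $\int|\nabla_\Gamma h|^2G<\mu_\sigma+\delta$. For $\sigma=-1$ this is the definition of $\mu$. For $\sigma=1$, the function $G$ is integrable and we cut off a constant. Let $U\subset\Gamma_j^\sigma$ be a bounded open set containing the support of $h$.

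Since $y\cdot\nabla Q\ne0$ on $\Gamma_j^\sigma$, the implicit function theorem gives $r(y,t)$ near $1$ with $g_\eps(ry)=\sigma$ for $y\in U$ and small $\eps=|t|^{1/2}$. As $t\to0$ we have $r\to1$ in $C^2(U)$. Also $tr_t\to0$ uniformly, because $\eps\,\partial_\eps g_\eps=y\cdot\nabla g_\eps-2g_\eps\to0$. The map $Z(y,t)=\eps ry$ parametrises a part of $\Gamma(t)\cap\{|x|\le R\eps\}$, for a fixed $R$. Its area element $J$ satisfies $J\approx|t|^{n/2}$ and $\nabla_\Gamma\log J\to0$.

Put $\tau=\sigma\log|t|$ and $v=G^{-1}J\,u\circ Z$. Test the equation with $\psi\circ Z^{-1}$, where $\psi\in H_0^1(U)$. The normal time derivative of this function is $-Z_t\cdot\nabla_\Gamma(\psi\circ Z^{-1})$, and we find
\[
\frac d{d\tau}\int_Uv\psi\,G=-\int_U(\mathbf A\nabla_\Gamma v+v\mathbf B)\cdot\nabla_\Gamma\psi\;G,
\]
where
\[
\mathbf A=|t|\,(DZ^*DZ)^{-1},\qquad \mathbf B=\mathbf A\Big(DZ^*Z_t-\nabla_\Gamma\log J-\frac\sigma2y^\top\Big).
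\]
By the previous paragraph, $\mathbf A\to\mathrm{Id}$ and $\mathbf B\to0$ uniformly on $U$ as $t\to0$.

For $\eta>0$ take $\psi=h^2/(v+\eta)$, which is allowed by the usual chain rule for weak solutions. With $\mathbf z=h\nabla_\Gamma\log(v+\eta)$,
\[
\frac d{d\tau}\int_Uh^2\log(v+\eta)\,G=\int_U\Big(\mathbf A\mathbf z+\frac{hv}{v+\eta}\mathbf B\Big)\cdot(\mathbf z-2\nabla_\Gamma h)\,G .
\]
Minimising pointwise over $\mathbf z$ bounds the right-hand side from below by $-\int|\nabla_\Gamma h|^2G-o(1)$, uniformly in $v$ and $\eta$. For small $t_*$ this is at least $-(\mu_\sigma+\delta)$.

At time $t'$ we have $v\ge c|t'|^{n/2}$ on $U$. Integrate in $\tau$, apply Jensen's inequality for the probability density $h^2G$, and let $\eta\to0$. This gives
\[
\int_{\Gamma(t'')\cap\{|x|\le R|t''|^{1/2}\}}u\ \ge\ c\int_Uh^2v(t'')\,G\ \ge\ c\,|t'|^{n/2}e^{-(\mu_\sigma+\delta)|\log(t''/t')|}.
\]
The set on the left has area at most $C|t''|^{n/2}$, and $\rho\approx|t''|^{1/2}$ on it. The Cauchy--Schwarz inequality and $\log(t''/t')=\sigma|\log(t''/t')|$ finish the proof.
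\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (i) follows from Theorems \ref{thm:abstract} and \ref{thm:weight}.

For (ii), suppose that \eqref{eq:stab} holds uniformly on intervals free of critical times. We first show that it persists for nearby exponents. Let $v=\rho^\theta u$ and $Y=\log\rho^\theta$. Then
\[
\langle Lv-\rho^\theta Lu,\psi\rangle=\int_I\int_{\Gamma(t)}\Big((\partial^\circ Y+|\nabla_\Gamma Y|^2)v\psi+\nabla_\Gamma Y\cdot(v\nabla_\Gamma\psi-\psi\nabla_\Gamma v)\Big).
\]
Since $\rho|\nabla Y|+\rho^2|\partial^\circ Y|\le C|\theta|$, this functional has norm at most $C|\theta|\|v\|_{\cV_\gamma(I)}$ in $\cF_\gamma(I)$ when $|\theta|\le1$. Apply \eqref{eq:stab} to $v$ and absorb this term. For small $\theta$ we obtain \eqref{eq:stab} for $u$ with exponent $\gamma+\theta$.

We may therefore assume that one of the inequalities in Definition \ref{def:adm} is strictly reversed. This means that $\sigma(\gamma_j-n/2)-2\mu_\sigma>2\delta>0$ for some $j$, some $\sigma$ with $\Gamma_j^\sigma\ne\emptyset$, and some $\delta$. Place $p_j$ at the origin, and solve $Lu=0$ on $[t',t'']$ with $u(t')$ the indicator function of $\Gamma(t')\cap\{|x|\le R|t'|^{1/2}\}$. Then $u\ge0$ by the weak maximum principle, and $|u(t')|_\gamma^2\le C|t'|^{\gamma_j+n/2}$. By Lemma \ref{lem:growth}, the ratio $|u(t'')|_\gamma/|u(t')|_\gamma$ tends to infinity with $|\log(t''/t')|$. This contradicts \eqref{eq:stab}.
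\end{proof}

We now specialise to the unweighted spaces used in \cite{AES}.

\begin{corollary}[The unweighted theory]\label{cor:unweighted}
Let $f\in(L^2_{H^1})^*$ and $u_0\in L^2(\Gamma(0))$.
\begin{enumerate}
\item[(i)] Equation \eqref{eq:surface} has at most one weak solution in $L^2_{H^1}\cap L^\infty_{L^2}$.
\item[(ii)] Suppose that $\mu(\Gamma_j^-)>n/4$ for all $j$. Then it has such a solution, which satisfies
\[
\|u\|_{L^\infty_{L^2}}+\|u\|_{L^2_{H^1}}\le C\big(\|u_0\|_{L^2(\Gamma(0))}+\|f\|_{(L^2_{H^1})^*}\big)
\]
and the mass balance $\int_{\Gamma(t)}u=\int_{\Gamma(0)}u_0+\int_0^t\langle f,1\rangle$ for all $t$. The hypothesis holds if $k_j\ge n/2$ for all $j$. For $n\le2$ it holds if and only if no component shrinks to a point.
\item[(iii)] Let $\bb_\Gamma=0$, $f=0$ and $u_0=1$. Suppose that $p_1$ is the only critical point at the first critical time, and that $\mu:=\mu(\Gamma_1^-)<n/4$. Then
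\[
\|u(t)\|_{L^2(\Gamma(t))}=(t_1-t)^{\mu-n/4+o(1)}\qquad\text{as }t\uparrow t_1 ,
\]
so there is no solution in $L^2_{H^1}\cap L^\infty_{L^2}$.
\end{enumerate}
\end{corollary}
\begin{proof}
(i) By Corollary \ref{cor:adm} there is an admissible $\gamma$ with all $\gamma_j>0$. Near $p_j$ we have $\rho^{2\gamma-2}\le C(1+|t-t_j|^{\gamma_j-1})$, which is integrable in time. So $L^2_{H^1}\cap L^\infty_{L^2}\subset\cV_\gamma$, and Theorem \ref{thm:main} gives uniqueness.

(ii) The hypothesis says that $\gamma=0$ is admissible, which gives existence and the estimate. Near a critical point, the coarea formula identifies the measure in $\int_0^T\int_{\Gamma(t)}$ with $|\nabla g|\,dx$ on $\R^{n+1}$. Thus $\rho^{-1}\in L^2_{L^2}$, and so $1\in\cW_0$ with $\partial1=0$. Theorem \ref{thm:transport} with $v=1$ gives the mass balance. The last two statements follow from Corollary \ref{cor:adm} and the fact that $\mu(\Gamma_j^-)=0$ when $k_j=0$.

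(iii) At each time before $t_1$ the solution has a positive lower bound, by the maximum principle. Lemma \ref{lem:growth} with $\gamma=0$, $\sigma=-1$ and fixed $t'$, applied to a multiple of $u$, gives $\|u(t)\|_{L^2}\ge c_\delta(t_1-t)^{\mu-n/4+\delta}$. Conversely, for small $\delta$ there is an admissible $\gamma$ with $\gamma_1=n/2-2\mu+2\delta>0$. For $t$ near $t_1$, Theorem \ref{thm:main} gives
\[
\|u(t)\|_{L^2}\le C(t_1-t)^{-\gamma_1/2}|u(t)|_\gamma\le C_\delta(t_1-t)^{\mu-n/4-\delta}.\qedhere
\]
\end{proof}

\begin{remark}
By Lemma \ref{lem:mu}(iii), for each $k<n/2$ there are forms $Q$ with $k$ positive eigenvalues and $\mu<n/4$. Any such form is realised by $\phi=t-t_1-Q(x)+|x|^4$ on a short time interval. So the condition $k_j\ge n/2$ cannot be weakened, and for $n\ge3$ a pinching neck can destroy the $L^2$ bound. The solution still continues uniquely in $\cW_\gamma$ for admissible $\gamma$.
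\end{remark}

\begin{theorem}[Regularity]\label{thm:reg}
Let $\gamma$ be admissible for $\Gamma$, and let $\bb_\Gamma$ be locally Lipschitz in space with $\rho^2|\nabla_\Gamma\cdot\bb_\Gamma|\le C$. If $u_0\in H^1(\Gamma(0))$ and $\rho^{\gamma+1}f\in L^2_{L^2}$, then the solution from Theorem \ref{thm:main} satisfies
\[
\|\rho^{\gamma+1}\partial^\circ u\|_{L^2_{L^2}}+\|\rho^{\gamma+1}\Delta_\Gamma u\|_{L^2_{L^2}}\le C\big(\|u_0\|_{H^1(\Gamma(0))}+\|\rho^{\gamma+1}f\|_{L^2_{L^2}}\big).
\]
\end{theorem}
\begin{proof}
We have $\partial^\circ u-\Delta_\Gamma u=F$, where $F=f-wHu-\nabla_\Gamma\cdot(u\bb_\Gamma)$. By \eqref{eq:geom} and Theorem \ref{thm:main}, the norm of $\rho^{\gamma+1}F$ in $L^2_{L^2}$ is bounded by the right-hand side above.

Let $(x_0,t_0)\in\cS\setminus P$ and $\eps=\rho(x_0,t_0)$. The function $\eps^{-2}\phi(x_0+\eps y,t_0+\eps^2\tau)$ is bounded in $C^2$ near the origin, uniformly in $(x_0,t_0)$. By \eqref{eq:geom}, its spatial gradient at the origin is bounded below. So in a parabolic cylinder of fixed small size the rescaled hypersurface is a graph with uniform $C^2$ bounds, and $\rho\approx\eps$ there. In graph coordinates the equation becomes $u_\tau-\nabla\cdot(\mathbf A\nabla u)=\tilde F$, where $\mathbf A$ is uniformly elliptic and Lipschitz, and $|\tilde F|\le\eps^2|F|+C|\nabla u|$.

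For such an equation, the $L^2$ norms of $u_\tau$ and $D^2u$ on a smaller cylinder are bounded by those of $\tilde F$, $\nabla u$ and $u$ on the larger one. This holds up to the initial time if the $H^1$ norm of the initial value is added \cite[Ch.~III, \S6]{LSU}. Scaling back gives
\[
\iint\rho^{2\gamma+2}\big(|\partial^\circ u|^2+|\Delta_\Gamma u|^2\big)\le C\iint\rho^{2\gamma}\big(\rho^2F^2+|\nabla_\Gamma u|^2+\rho^{-2}u^2\big),
\]
with the integrals taken over the smaller and the larger cylinder respectively. Cover $\cS\setminus P$ by smaller cylinders such that the larger ones have bounded overlap, and sum. Only finitely many of them meet $t=0$, and these contribute $C\|u_0\|_{H^1}^2$.
\end{proof}

\begin{remark}
If $P=\emptyset$, Theorems \ref{thm:main}(i) and \ref{thm:reg} reduce to the results of \cite[\S5.1]{AES}. If all $k_j\ge n/2+1$, then $\gamma=-1$ is admissible, so $f\in L^2_{L^2}$ and $u_0\in H^1(\Gamma(0))$ give $\partial^\circ u\in L^2_{L^2}$ with no weight. This applies to the colliding droplets in $\R^3$ mentioned in the introduction, whenever the collision satisfies Assumption \ref{ass:geom}.
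\end{remark}

\subsection{The bulk equation \eqref{eq:bulk}}
We use case (D), with $\ell(t;u,\psi)=-\int_{\Omega(t)}u\,\bb_\Omega\cdot\nabla\psi$. No weight and no restriction on the transitions appear in the result.

\begin{theorem}\label{thm:bulk}
For every $f\in(L^2_{H^1_0})^*$ and $u_0\in L^2(\Omega(0))$, problem \eqref{eq:bulk} has exactly one weak solution in $L^2_{H^1_0}$. It satisfies
\[
\|u\|_{L^\infty_{L^2}}+\|u\|_{L^2_{H^1_0}}+\|u_t\|_{(L^2_{H^1_0})^*}\le C\big(\|u_0\|_{L^2(\Omega(0))}+\|f\|_{(L^2_{H^1_0})^*}\big).
\]
\end{theorem}
\begin{proof}
By Corollary \ref{cor:adm}, both $\gamma=0$ and $\gamma=\frac12$ are admissible. Theorems \ref{thm:abstract} and \ref{thm:weight} with $\gamma=0$ give a solution and the first two bounds. The bound on $u_t$ then follows from the equation.

For uniqueness, extend $u(t)\in H^1_0(\Omega(t))$ by zero. The divergence theorem for the field $u^2(x-x_j)/|x-x_j|$ gives
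\[
n\int_{\R^{n+1}}\frac{u^2}{|x-x_j|}\le2\|u\|_{L^2}\|\nabla u\|_{L^2}.
\]
Hence $L^2_{H^1_0}\subset\cV_{1/2}$, and uniqueness holds in the larger space.
\end{proof}

\subsection{The coupled bulk-surface system \eqref{eq:coupled}}
We use case (N) for $u$ and case (S) for $v$, and mark the spaces with a superscript $\Omega$ or $\Gamma$. Test with a pair $(\psi,\zeta)$ and insert the boundary condition. This gives the sum of two identities of the form \eqref{eq:weak}, with
\[
\ell(t;(u,v),(\psi,\zeta))=-\int_{\Omega(t)}u\,\bb_\Omega\cdot\nabla\psi-\int_{\Gamma(t)}v\,\bb_\Gamma\cdot\nabla_\Gamma\zeta+\int_{\Gamma(t)}(\beta v-\alpha u)(\zeta-\psi).
\]

\begin{theorem}\label{thm:coupled}
Let $\gamma$ be admissible for $\Omega$ and $\gamma'$ for $\Gamma$, with $|\gamma_j-\gamma_j'|\le1$ for all $j$. Such exponents always exist. For all $(f_\Omega,f_\Gamma)\in\cF^\Omega_\gamma\times\cF^\Gamma_{\gamma'}$ and $(u_0,v_0)\in L^2(\Omega(0))\times L^2(\Gamma(0))$, system \eqref{eq:coupled} has a unique weak solution $(u,v)\in\cW^\Omega_\gamma\times\cW^\Gamma_{\gamma'}$, which depends continuously on the data.

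One may take $\gamma=\gamma'=0$ if at each critical point either $k_j\ge(n+1)/2$, or $k_j\ge n/2$ and $\phi_t(p_j)<0$. This includes the merging of two drops in $\R^2$ and in $\R^3$.
\end{theorem}
\begin{proof}
The statements about the exponents follow from Corollary \ref{cor:adm}. By Theorems \ref{thm:abstract} and \ref{thm:weight}, it remains to verify \eqref{eq:lower} for the last term of $\ell$.

By \eqref{eq:trace}, $\|\rho^{-\gamma-1/2}\psi\|_{L^2(\Gamma(t))}\le C\|\psi\|_{-\gamma}$, and by definition $\|\rho^{-\gamma'-1}\zeta\|_{L^2(\Gamma(t))}\le\|\zeta\|_{-\gamma'}$. Since $|\gamma_j-\gamma'_j|\le1$ and $\rho$ is bounded, $\rho^{\gamma+1/2}+\rho^{\gamma'+1}$ is at most a constant times each of $\rho^\gamma$ and $\rho^{\gamma'-1/2}$. The term in question is therefore bounded by
\[
C\big(\|\rho^\gamma u\|_{L^2(\Gamma(t))}+\|\rho^{\gamma'-1/2}v\|_{L^2(\Gamma(t))}\big)\big(\|\psi\|_{-\gamma}+\|\zeta\|_{-\gamma'}\big).
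\]
Applying \eqref{eq:trace} to $\rho^{\gamma+1/2}u$, and the Cauchy--Schwarz inequality to $v$, we get
\[
\|\rho^\gamma u\|_{L^2(\Gamma(t))}^2\le C|u|_\gamma\|u\|_\gamma,\qquad \|\rho^{\gamma'-1/2}v\|_{L^2(\Gamma(t))}^2\le|v|_{\gamma'}\|v\|_{\gamma'} .
\]
Young's inequality now gives \eqref{eq:lower}.
\end{proof}

\end{document}
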